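\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\sc Joint moments of orthogonal and symplectic characteristic polynomials at arbitrary points and for all real exponents}
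\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the leading asymptotics of every finite joint moment, with real exponents, of the characteristic polynomial of $\mathrm{USp}(2N)$ or $\mathrm{SO}(2N)$ and its derivatives at finitely many points of the unit circle. The points may approach each other, or $\pm1$, at any speed. The answer is an explicit interaction term times one local factor for each cluster of points. We also describe by explicit linear inequalities the exponents for which the moments are finite. Their sum can be arbitrarily negative, and the leading coefficient then takes a new form. This extends a theorem of Assiotis, Gunes, Keating and Wei, which treats the point $1$ and non-negative exponents. The asymptotic formula holds for the Jacobi and circular ensembles at every $\beta>0$.
\end{abstract}

\tableofcontents

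\section{Introduction}

\subsection{Background and motivation}

This paper concerns joint moments of the characteristic polynomial of a Haar distributed matrix from $\mathrm{G}(N)=\mathrm{USp}(2N)$ or $\mathrm{SO}(2N)$, together with its derivatives. We allow evaluation anywhere on the unit circle and exponents of either sign.

\begin{problem}\label{prob}
Let $\varphi_{\mathbf A}(\theta)=\det(\mathbf I-\ee^{-\ii\theta}\mathbf A)$. Given real numbers $h_{j,k}$ and distinct angles $\tau_1,\dots,\tau_\ell\in[0,\pi]$, where the angles may depend on $N$, decide whether
\begin{equation}\label{integral}
\int_{\mathrm G(N)}\prod_{j=1}^{\ell}\prod_{k=0}^m\big|\varphi_{\mathbf A}^{(k)}(\tau_j)\big|^{h_{j,k}}\,\di\mu_{\mathrm{Haar}}(\mathbf A)
\end{equation}
is finite, and if so find its asymptotics as $N\to\infty$.
\end{problem}

We solve this problem to leading order, with no further hypothesis.

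Following Keating and Snaith \cite{KS}, such averages model moments in symplectic and orthogonal families of $L$-functions. The angle $0$ corresponds to the central point, and other angles to other points of the critical line. For $\ell=1$ and $\tau_1=0$, integer exponents were studied in \cite{Altug,AB}, and the second derivative in \cite{Gunes}. Assiotis, Gunes, Keating and Wei \cite[Theorem 1.3]{AGKW} then obtained the asymptotics for non-negative exponents and derivatives of any order. For $\mathrm{SO}(2N)$ they require that the exponent of $\varphi_{\mathbf A}(0)$ exceed $1/2$, or that the others be integers. Assiotis, Bothner, Keating, Simm and Wei \cite{ABKSW} recently treated $|\varphi_{\mathbf A}(0)|^{s-h}|\varphi''_{\mathbf A}(0)|^h$ for $s>-1-a$ and $\Re h<s+1+a$, where $a=1/2$ for $\mathrm{USp}(2N)$ and $a=-1/2$ for $\mathrm{SO}(2N)$. For $\mathrm U(N)$ at one point, see \cite{AKW,AGKWU}.

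At general angles, the results we know of with non-integer exponents concern $m=0$. Deift, Its and Krasovsky \cite{DIK} treat fixed angles, and Forkel and Keating \cite{FK} two merging ones. Claeys, Glesner, Minakov and Yang \cite{CGMY} allow arbitrary merging, up to a bounded factor. For the circular $\beta$-ensemble, also with $m=0$, Assiotis and Najnudel \cite{AN} prove a uniform upper bound, and Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} prove the Fisher--Hartwig formula for real root singularities.

\subsection{Asymptotics of the joint moments and stochastic zeta functions}

Fix $\beta>0$ and write $\beta'=\beta/2$. Let $\vartheta_1,\dots,\vartheta_N\in\mathbb I$ have joint density proportional to $\prod_{i<j}|q(\vartheta_i,\vartheta_j)|^\beta\prod_i\omega(\vartheta_i)$, in one of two cases.
\begin{itemize}
\item[(J)] $\mathbb I=[0,\pi]$, $q(\theta,\vartheta)=2\cos\theta-2\cos\vartheta$ and $\omega(\vartheta)=|1-\ee^{\ii\vartheta}|^{2a+1}|1+\ee^{\ii\vartheta}|^{2b+1}$, with $a,b>-1$. Put $n=2N$ and $\phi_N(z)=\prod_i(1-2z\cos\vartheta_i+z^2)$.
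\item[(C)] $\mathbb I=\R/2\pi\mathbb Z$, $q(\theta,\vartheta)=2\sin\frac{\theta-\vartheta}2$ and $\omega=1$. Put $n=N$ and $\phi_N(z)=\prod_i(1-z\ee^{-\ii\vartheta_i})$.
\end{itemize}
For $\beta=2$, case (J) is $\mathrm{USp}(2N)$ if $a=b=\frac12$ and $\mathrm{SO}(2N)$ if $a=b=-\frac12$, and case (C) is $\mathrm U(N)$. With $\varphi_N(\theta)=\phi_N(\ee^{\ii\theta})$, the integral \eqref{integral} becomes
\[
\mathfrak J_N=\E\prod_{j=1}^\ell\prod_{k=0}^m|\varphi_N^{(k)}(\tau_j)|^{h_{j,k}}.
\]
Up to a unimodular constant, $\varphi_N(\theta)=\ee^{\ii n\theta/2}Z_N(\theta)$, where $Z_N(\theta)=\prod_iq(\theta,\vartheta_i)$.

In case (J) we call $0$ and $\pi$ \emph{edges}, with parameters $a_0=a$ and $a_\pi=b$. All other points are \emph{bulk} points. The \emph{type} of a point $c$ records whether it is an edge and, if so, its parameter $a_c$. For $y=(y_1,\dots,y_r)$, in $\R^r$ in the bulk and in $\R_+^r$ at an edge, define
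\begin{align*}
\text{bulk:}\quad&u_c=0,&&p_y(z)=\prod_i(z-y_i),&&\rho_r(\di y)=\lambda^r\prod_{i<j}|y_i-y_j|^\beta\di y,\\
\text{edge:}\quad&u_c=a_c+\tfrac12-\tfrac\beta4,&&p_y(z)=\prod_i(z^2-y_i^2),&&\rho_r(\di y)=(2^{\beta'}\lambda)^r\prod_{i<j}|y_i^2-y_j^2|^\beta\prod_iy_i^{2a_c+1}\di y,
\end{align*}
where $\lambda=\Gamma(1+\beta')/(2\pi(\beta')^{\beta'})$. For $\bh=(h_0,\dots,h_m)$ put
\[
A_k(f,x)=\sum_{l\le k}|f^{(l)}(x)|,\qquad \mathcal A_{\bh}(f,x)=\prod_{k=0}^mA_k(f,x)^{h_k}.
\]

\begin{defn}\label{def:adm}
The vector $\bh\in\R^{m+1}$ is admissible for a given type if $\int_{\max|y_i|\le1}\mathcal A_\bh(p_y,0)\rho_r(\di y)<\infty$ for every $r\ge1$.
\end{defn}

Theorem \ref{thm:range} makes this explicit. Non-negative vectors are admissible. The vector $(s,0,\dots,0)$ is admissible exactly when $s>-1$ in the bulk, or $s>-1-a_c$ at an edge. We call such $s$ \emph{regular}.

For regular $s$, let $\xi^s$ be the limit in law of the entire function $Z_N(z/n)/Z_N(0)$ when the ensemble is reweighted by $|Z_N(0)|^s$. Here we use (C) for the bulk type and (J) with $a=a_c$ for an edge. These are the Hua--Pickrell and Bessel stochastic zeta functions of Li and Valk\'o \cite{LV}. The Morris and Selberg integrals supply the accompanying constants. In the bulk and at an edge, respectively, they are
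\begin{align*}
\mathfrak c(s)&=\lim_{N\to\infty}N^{-\frac{s^2}{2\beta}}\prod_{j=0}^{N-1}\frac{\Gamma(1+j\beta')\Gamma(1+s+j\beta')}{\Gamma(1+\frac s2+j\beta')^2},\\
\mathfrak c(s)&=\lim_{N\to\infty}(2N)^{-\frac{s^2+2u_cs}\beta}4^{Ns}\prod_{j=0}^{N-1}\frac{\Gamma(a_c+s+1+j\beta')\,\Gamma(a_c+\frac32+(N+j-\frac12)\beta')}{\Gamma(a_c+1+j\beta')\,\Gamma(a_c+s+\frac32+(N+j-\frac12)\beta')}.
\end{align*}
For $\beta=2$ they equal $G(1+\frac s2)^2/G(1+s)$ and $(2\pi)^{s/2}2^{-s^2-2a_cs}G(1+a_c)/G(1+a_c+s)$, where $G$ is the Barnes function.

The entries of an admissible vector need not have a regular sum, so we need a more general local factor. A functional $F$ of entire functions has \emph{degree} $s$ if $F(tf)=|t|^sF(f)$ for all complex $t\ne0$. Let $d(f)$ be the smallest modulus of a zero of $f$.

\begin{defn}\label{def:M}
Let $s\in\R$ and let $F\ge0$ be measurable of degree $s$. Choose an integer $r\ge0$ such that $s+r\beta$ is regular for the type of $c$. With $\xi=\xi^{s+r\beta}$, set
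\begin{equation}\label{M}
\mathfrak M_c^s[F]=\frac{\mathfrak c(s+r\beta)}{r!}\,\E\int_{\max|y_i|<d(\xi)}F(p_y\xi)\prod_{i=1}^r|\xi(y_i)|^\beta\,\rho_r(\di y).
\end{equation}
\end{defn}

We shall see that this does not depend on $r$. For regular $s$ it is simply $\mathfrak c(s)\E F(\xi^s)$.

A \emph{system of centres} is a finite family of sequences $\theta_c=\theta_c(N)\in\mathbb I$, $c\in\mathcal C$, with $n\operatorname{dist}(\theta_c,\theta_{c'})\to\infty$ for $c\neq c'$. In case (J) it must contain both edges. For a bulk centre let $\kappa_c=2\sin\theta_c$ in case (J) and $\kappa_c=1$ in case (C). For $\bs\in\R^{\mathcal C}$ put
\begin{equation}\label{I}
\mathcal I_N(\bs)=\prod_{c\text{ bulk}}\Big(\frac n{\kappa_c}\Big)^{\frac{s_c^2}{2\beta}}\prod_{c\text{ edge}}n^{\frac{s_c^2+2u_cs_c}\beta}\prod_{c<c'}|q(\theta_c,\theta_{c'})|^{-\frac{s_cs_{c'}+s_cu_{c'}+u_cs_{c'}}\beta}.
\end{equation}
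Finally let $D=\frac{\di}{\di z}+\frac\ii2$ and $\bh_j=(h_{j,0},\dots,h_{j,m})$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\tau_1,\dots,\tau_\ell\in\mathbb I$ be distinct points, possibly depending on $N$, whose types do not depend on $N$.
\begin{enumerate}
\item[(i)] If every $\bh_j$ is admissible for the type of $\tau_j$, then $\mathfrak J_N<\infty$ for all $N$. Otherwise $\mathfrak J_N=\infty$ for all large $N$.
\item[(ii)] Assume admissibility. Suppose that $\tau_j=\theta_{c(j)}+x_j/n$ for a system of centres and bounded sequences $x_j=x_j(N)$; at the edge $\pi$ write $\tau_j=\pi-x_j/n$ instead. Put
\[
s_c=\sum_{j:\,c(j)=c}\ \sum_{k}h_{j,k},\qquad F_c(f)=\prod_{j:\,c(j)=c}\ \prod_k|D^kf(x_j)|^{h_{j,k}}.
\]
Then $0<\mathfrak M_c^{s_c}[F_c]<\infty$ for each $c$, and as $N\to\infty$,
\begin{equation}\label{main}
\mathfrak J_N=(1+o(1))\;n^{\sum_{j,k}kh_{j,k}}\;\mathcal I_N(\bs)\prod_{c\in\mathcal C}\mathfrak M_c^{s_c}[F_c].
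\end{equation}
\end{enumerate}
\end{thm}

Here and below, $N$ may run through any infinite set. Every sequence of configurations has a subsequence of the form required in (ii), so the theorem covers all regimes. The $x_j$ may coalesce at any rate. The local factors can then diverge, and \eqref{main} remains true.

Take $\beta=2$, $\ell=1$ and $\tau_1=0$ in case (J), with $s=\sum_k h_{1,k}$ regular. Then $\xi^s(z)=\prod_l(1-z^2/(16\mathfrak b_l))$, where the $\mathfrak b_l$ are the limits of $N^2\sin^2(\vartheta_l/2)$, that is, Bessel points in the scaling used in the proofs of \cite{AGKW}. Hence
\[
2^k|D^k\xi^s(0)|=\sum_{j\le k/2}\frac{4^{-j}k!}{(k-2j)!}\sum_{l_1<\dots<l_j}\frac1{\mathfrak b_{l_1}\cdots\mathfrak b_{l_j}},
\]
which is their random variable $\mathfrak R_k(a+s)$. So \eqref{main} contains \cite[Theorem 1.3]{AGKW}, without its restriction for $\mathrm{SO}(2N)$. Taking $\tau_1=x/n$ describes the transition away from the symmetry point. Beyond that scale, comparing cases (J) and (C) of \eqref{main} gives the following.

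\begin{cor}
Let $\ell=1$, let $\bh$ be admissible in the bulk, and let $s=\sum_kh_k$. If $N\min(\tau_1,\pi-\tau_1)\to\infty$, then
\[
\mathfrak J^{\mathrm{USp}(2N)}\sim(2\sin\tau_1)^{-\frac{s(s+2)}4}\,\mathfrak J^{\mathrm U(2N)},\qquad
\mathfrak J^{\mathrm{SO}(2N)}\sim(2\sin\tau_1)^{-\frac{s(s-2)}4}\,\mathfrak J^{\mathrm U(2N)}.
\]
\end{cor}

\subsection{The admissible exponents}

Put $h_k=0$ for $k>m$. Call a set of integers \emph{sparse} if it has no two consecutive elements.

\begin{thm}\label{thm:range}
At an edge, for any $\beta>0$, the vector $\bh$ is admissible if and only if
\begin{equation}\label{edgerange}
r(a_c+1)+\beta\binom r2+\sum_k\big(r-\lfloor k/2\rfloor\big)_+h_k>0\qquad\text{for all }r\ge1.
\end{equation}
In the bulk, for $\beta\ge1$, it is admissible if and only if
\begin{equation}\label{bulkrange}
\Lambda(r,S):=r+\beta\binom r2+\sum_k(r-k)_+h_k+\sum_{k\in S}(1+h_k)>0
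\end{equation}
for all $r\ge1$ and all sparse $S\subseteq\{1,\dots,r-1\}$.
\end{thm}

For example, when $\beta=2$ the exponent $h$ is admissible for $|\varphi_N'(\tau)|^h$ in the bulk exactly when $h>-5/2$, and for $|\varphi_N''(\tau)|^h$ exactly when $h>-5$. For the moments of \cite{ABKSW}, condition \eqref{edgerange} reads $h<\min_{r\geq1}r(s+a+r)$. This is their condition when $s>-1-a$, and it allows every other real $s$ too.

For $\beta<1$ we prove only that \eqref{bulkrange} is necessary, although Theorem \ref{thm:main} still applies. We obtain no rate of convergence, and we do not treat non-real $s_c$.

\subsection{Ideas behind the proofs}

We use the recursion of Killip and Nenciu \cite{KN}. Run for infinitely many steps, it produces an exactly Gaussian field inside the disc, a fact exploited for the circular ensemble in \cite{CN,LN}. This gives the order of all real moments at distance $1/n$ from the circle (Section \ref{sec:disc}). The late steps of the recursion have a diffusion limit, as in \cite{KSt,LV}, and we show that different centres are driven by independent noises (Section \ref{sec:local}). The early steps are common to $\phi_N$ and to the Gaussian field, so their contribution can be read off from the latter.

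Negative exponents are handled by removing the eigenvalues nearest to each point (Section \ref{sec:remove}). Each removal raises $s_c$ by $\beta$ and leaves an explicit integral over the removed position. That clusters of eigenvalues govern negative moments is an idea of Berry and Keating \cite{BK}. The removal identity is the one that expresses correlation functions through $\xi^s$ in \cite{AN}.

\section{Moments inside the unit disc}\label{sec:disc}

Estimates are for large $N$, and the constants $C$ may change from line to line.

Let $\alpha_0,\alpha_1,\dots$ and $\eta$ be independent. In case (C), $\eta$ is uniform on the unit circle, and $\alpha_k$ is rotation invariant with $|\alpha_k|^2\sim\mathrm{Beta}(1,\beta'(k+1))$. In case (J), $\eta=-1$, and $\alpha_k\in(-1,1)$ has density proportional to
\[
(1-x)^{\frac{\beta k}4+a}(1+x)^{\frac{\beta k}4+b}\quad(k\text{ even}),\qquad(1-x)^{\frac{\beta(k-1)}4+a+b+1}(1+x)^{\frac{\beta(k+1)}4-1}\quad(k\text{ odd}).
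\]
Let $\Phi_0=1$, $\Phi_k^*(z)=z^k\overline{\Phi_k(1/\bar z)}$ and $\Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*$. Then $\Phi_k^*$ has no zero in the closed unit disc. The function $B_k=z\Phi_k/\Phi_k^*$ satisfies $|B_k(z)|\le|z|$ there, with equality on the circle, and
\begin{equation}\label{rec}
\Phi_{k+1}^*=\Phi_k^*(1-\alpha_kB_k),\qquad B_{k+1}=z\frac{B_k-\bar\alpha_k}{1-\alpha_kB_k}.
\end{equation}
By the matrix models of \cite{KN}, with the coefficients reversed as in Appendix B there, we may take
\begin{equation}\label{KN}
\phi_N=\Phi_{n-1}^*(1-\eta B_{n-1}).
\end{equation}
Write $\E_k$ for expectation given $\mathcal F_k=\sigma(\alpha_0,\dots,\alpha_{k-1})$. For fixed $p,p'\ge0$ and large $k$,
\begin{equation}\label{mom}
\begin{gathered}
\E\alpha_k=-\frac{(u_0+\frac12)+(-1)^{k+1}(u_\pi+\frac12)}{\beta'k}+O(k^{-2})\quad\text{in case (J)},\\
\E|\alpha_k|^2=\frac1{\beta'k}+O(k^{-2}),\qquad\E\frac{|\alpha_k|^p}{(1-|\alpha_k|)^{p'}}=O(k^{-p/2}),
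\end{gathered}
\end{equation}
while $\E\alpha_k=\E\alpha_k^2=0$ in case (C). Taylor expansion in \eqref{rec} therefore gives, uniformly for $|z|\le1$ and for fixed real $t$,
\begin{gather}
B_{k+1}=z(B_k+\Delta_k),\qquad|\E_k\Delta_k|+\E_k|\Delta_k|^2\le C/k,\label{step}\\
\E_k|1-\alpha_kB_k|^t\le1+C|B_k|/k.\label{onestep}
\end{gather}

\begin{lem}\label{lem:tail}
Fix $t\in\R$ and $\delta>0$. There are $C$ and $j_0$ such that, for all $z$ with $r=|z|<1$,
\begin{align}
\E_j|\Phi_l^*(z)/\Phi_j^*(z)|^t&\le1+C(j(1-r))^{-1/2}&&\text{if }l\ge j\ge j_0,\ j(1-r)\ge\delta,\label{tail}\\
\E_{\lfloor n/2\rfloor}|1-\eta B_{n-1}(z)|^t&\le C&&\text{if }n\ge j_0,\ n(1-r)\ge\delta.\label{last}
\end{align}
\end{lem}

\begin{proof}
Iterate \eqref{step} from time $\max(j,\lceil k/2\rceil)$ to time $k\geq j$, and bound the martingale part in $L^2$. This gives $\E_j|B_k|\le r^{k-j}+C(k(1-r))^{-1/2}$. Let $v_k=C|B_k|/k$ be the error term in \eqref{onestep} for the exponent $2t$. Summing over $k$ shows that
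\[
\E_i\sum_{k\ge i}v_k\le\varepsilon:=C(j(1-r))^{-1/2}\qquad\text{for all }i\ge j.
\]
Suppose that $\varepsilon\le1/2$. Expanding the product and conditioning successively gives $\E_j\prod_{k\ge j}(1+v_k)\le(1-\varepsilon)^{-1}$; this is Khas'minskii's argument. Since $|\Phi_l^*/\Phi_j^*|^{2t}/\prod_{j\le k<l}(1+v_k)$ is a supermartingale, Cauchy--Schwarz yields \eqref{tail}. If $\varepsilon>1/2$, apply this case from a suitable bounded multiple of $j$, and bound each earlier step by $1+C/k$.

For \eqref{last} we may assume $t<0$. Put $d_k=1-|B_k|^2$ and $T_k=(1-|\alpha_k|^2)/|1-\alpha_kB_k|^2$. By \eqref{rec}, $d_{k+1}=1-r^2+r^2T_kd_k$. Hence
\[
2|1-\eta B_{n-1}|\ge d_{n-1}\ge\sum_{n/2<j<n}(1-r^2)r^{2(n-1-j)}\prod_{k=j}^{n-2}T_k.
\]
The deterministic weights have a sum bounded below in terms of $\delta$, and $\E_kT_k^t\le1+C/k$. Jensen's inequality for $x\mapsto x^t$ completes the proof.
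\end{proof}

Taking $t=\pm1$ in \eqref{tail} shows that $\log|\Phi_k^*(z)|$ converges in $L^2$ to a limit $X(z)$, with
\begin{equation}\label{L2}
\E_j\big(X(z)-\log|\Phi_j^*(z)|\big)^2\le C(j(1-|z|))^{-1/2}.
\end{equation}
By Fatou's lemma, \eqref{tail} also holds with $\ee^{X}$ in place of $|\Phi_l^*|$.

\begin{lem}\label{lem:gauss}
For $|z_i|<1$ and real $t_i$, the quantity $\mathcal G(\mathbf z,\mathbf t)=\E\exp\sum_it_iX(z_i)$ equals
\[
\prod_{i,j}|1-z_i\bar z_j|^{-\frac{t_it_j}{2\beta}}\cdot\prod_{i,j}|1-z_iz_j|^{-\frac{t_it_j}{2\beta}}\prod_i|1-z_i|^{-\frac{2u_0t_i}\beta}|1+z_i|^{-\frac{2u_\pi t_i}\beta}
\]
in case (J). In case (C) it equals the first product alone.
\end{lem}

\begin{proof}
For fixed $z$ we have $B_{n-1}(z)\to0$ in probability, so $\log|\phi_N(z)|\to X(z)$. By \eqref{tail} and $|B_k|\le|z|$, all exponential moments of $\log|\phi_N(z)|$ are bounded, locally uniformly in $z$. Write $\log\phi_N(z)=-\sum_{l\geq1}P_lz^l/l$. Taking Fourier coefficients gives $\|P_l\|_{L^p}\le C_{p,r}\,lr^{-l}$ for each $r<1$. It therefore suffices to find the joint limit of the $P_l$. In case (C) they converge to independent rotation invariant complex Gaussians with $\E|P_l|^2=l/\beta'$, by \cite{JM}.

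In case (J), $P_l=2\sum_i\cos l\vartheta_i$, and we use the usual loop equation. Let $f$ be a polynomial in the $P_j$ and let $\mathsf p$ be the density of the ensemble. The integral of $\sum_i\partial_{\vartheta_i}(2\sin(l\vartheta_i)f\mathsf p)$ vanishes, since $a,b>-1$. We use the identity
\[
\frac{2\sin l\vartheta'\sin\vartheta'-2\sin l\vartheta\sin\vartheta}{\cos\vartheta-\cos\vartheta'}=2\cos l\vartheta+2\cos l\vartheta'+4\sum_{j=1}^{l-1}\cos j\vartheta\cos(l-j)\vartheta',
\]
and the fact that $\sin l\vartheta\cot\frac\vartheta2$ and $-\sin l\vartheta\tan\frac\vartheta2$ are cosine polynomials with constant terms $1$ and $(-1)^l$. The derivatives of $f$, of the Vandermonde factor and of $\omega$ then contribute, respectively,
\[
-nl\,\frac{\partial f}{\partial P_l},\qquad n\beta'(P_l-\mathbf 1_{l\text{ even}})f,\qquad n\big(a+\tfrac12+(-1)^l(b+\tfrac12)\big)f.
\]
All remaining terms are polynomials in the $P_j$ that do not depend on $N$. Thus
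\[
\E\big[(\beta'P_l+u_0+(-1)^lu_\pi)f\big]=l\,\E\big[\partial f/\partial P_l\big]+O(1/n).
\]
In the limit this is the moment recursion of independent Gaussians with means $-(u_0+(-1)^lu_\pi)/\beta'$ and variances $l/\beta'$. Summing the series gives the formula.
\end{proof}

\begin{prop}\label{prop:apriori}
Fix real $t_1,\dots,t_p$ and $\delta>0$, and let each $R_i$ be one of $|\phi_N|$, $|\Phi_{n-1}^*|$, $\ee^X$. Then $\E\prod_iR_i(z_i)^{t_i}\asymp\mathcal G(\mathbf z,\mathbf t)$, uniformly for $n(1-|z_i|)\ge\delta$.
\end{prop}

\begin{proof}
Let $j=\lfloor n/2\rfloor$ and $Y=\prod_i(R_i(z_i)/|\Phi_j^*(z_i)|)^{t_i}$. Lemma \ref{lem:tail} and H\"older's inequality give $\E_jY^{\pm1}\le C$. Since $\E_jY\ge1/\E_jY^{-1}$, it follows that $\E_jY\asymp1$. So every choice of the $R_i$, including $R_i=\ee^X$, gives an expectation comparable to $\E\prod_i|\Phi_j^*(z_i)|^{t_i}$.
\end{proof}

\subsection{The local functions}

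Fix a system of centres. Put $w_c=\ee^{\ii\theta_c}$ and $\zeta_c=w_c\ee^{-1/n}$. The \emph{local functions} are $Z_c(z)=Z_N(\theta_c+z/n)$. They have only real zeros, they are even at the edges, and $|Z_c(\ii)|=\ee^{1/2}|\phi_N(\zeta_c)|$. Lemma \ref{lem:gauss} gives
\begin{equation}\label{GI}
\mathcal G(\boldsymbol\zeta,\bs)\sim\mathcal I_N(\bs)\prod_{c\text{ bulk}}2^{-s_c^2/(2\beta)}\prod_{c\text{ edge}}2^{-s_c^2/\beta}.
\end{equation}

Let $\mathcal H$ be the space of entire functions with $f(\ii)=1$, under locally uniform convergence. A function $F$ of $\bff=(f_c)\in\mathcal H^{\mathcal C}$ extends uniquely to tuples not vanishing at $\ii$ so as to have degree $s_c$ in each $f_c$. We then say that it has degree $\bs$. Define a measure $\nu_N^\bs$ on $\mathcal H^{\mathcal C}$ by
\[
\nu_N^\bs(F)=\E F\big((Z_c)_c\big)/\mathcal I_N(\bs)\qquad\text{for }F\text{ of degree }\bs.
\]
Let $\PP_N^\bs$ be the probability measure proportional to $\prod_c|\phi_N(\zeta_c)|^{s_c}\,\PP$. Call a sequence of non-negative random variables \emph{tame} if, for every $\bs$, each of its positive moments under $\PP_N^\bs$ stays bounded as $N\to\infty$. For a fixed $R\ge1$ put
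\[
H=2\max_c\sup_{|z|\le7R}|f_c(z)/f_c(\ii)|.
\]

\begin{cor}\label{cor:tame}
The variables $H$ and $\sup_{|z|\le R}|\Phi_{n-1}^*(w_c\ee^{\ii z/n})/\phi_N(\zeta_c)|$ are tame, as is every real power of $\ee^{X(\zeta_c)}/|\phi_N(\zeta_c)|$. The measures $\nu_N^\bs$ are tight and have mass $\asymp1$. Under any limit point, each $f_c$ has infinitely many zeros almost everywhere.
\end{cor}

\begin{proof}
The mass estimate follows from Proposition \ref{prop:apriori} and \eqref{GI}. The same proposition shows that all real powers of $R_i(w_c\ee^{\ii z/n})/|\phi_N(\zeta_c)|$ are tame, uniformly for $z$ in compact subsets of the upper half-plane.

If a polynomial $P$ of degree at most $n$ has no zero in the open disc, then
\begin{equation}\label{radial}
|P(\varrho w)|\le r^{-n}|P(rw)|\qquad(|w|=1,\ 0<r\le\varrho\le1/r).
\end{equation}
Indeed, for $|v|\le1$ the function $|1-\varrho v|^2/\varrho$ is convex in $\varrho$, and is no larger at $1/r$ than at $r$. By \eqref{radial} and the mean value inequality, both suprema are bounded by integrals over a compact subset of the upper half-plane. They are therefore tame, and Montel's theorem gives tightness.

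Let $\nu$ be a limit point. The uniformity in Proposition \ref{prop:apriori} gives $\nu(|f_c(\ii y)\ee^{-y/2}|^{\pm1})\le Cy^C$ for $y\ge1$. So $y^{-1}\log|f_c(\ii y)|\to1/2$ in measure as $y\to\infty$. Up to a constant factor, $f_c$ belongs to the Laguerre--P\'olya class, which is closed. If it had finitely many zeros, it would be a polynomial times $\ee^{v_1z-v_2z^2}$ with $v_1\in\R$ and $v_2\ge0$. The limit would then be $0$ or $\infty$.
\end{proof}

When we lower $N$ by a fixed amount, we keep the same centres and the same scale $n$. This dilates the local functions by $1+O(1/n)$, which affects neither tameness nor limit points.

\section{Removing eigenvalues}\label{sec:remove}

We begin with three deterministic estimates.

\begin{lem}\label{lem:det}
\begin{enumerate}
\item[(a)] If $f$ is a multiple of a local function, or a limit of such, then $|D^kf(x)|\asymp A_k(f,x)$ for real $x$. The constants depend only on $k$.
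\item[(b)] There are $C$ and $L$, depending only on $\bh$, with the following property. If $p,f$ are analytic and non-zero at $x$, then
\[
K^{-1}\le\frac{\mathcal A_\bh(pf,x)}{\mathcal A_\bh(p,x)}\le K,\qquad K=K(f,x)=C(1+A_m(f,x))^L(1+|f(x)|^{-1})^L.
\]
\item[(c)] Let $f\in\mathcal H$ have only real zeros, and let $H\ge2\sup_{|z|\le7R}|f|$. Then $f$ has at most $\log_2H$ zeros in $[-2R,2R]$. Let $x,y\in[-R,R]$, and let $\varrho$ be the distance from $x$ to the zeros of $f$. If $\varrho\ge1$, then $|f(x)|\ge H^{-C}$. If $|y-x|\le\varrho$, then $|f(y)|\le H^C|f(x)|$. Here $C=C(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use Tur\'an's argument \cite{Turan}. By Gauss--Lucas, $Q_k=(z\partial_z)^k\phi_N$ has all its $n$ zeros $z_i$ in the closed disc. On the circle, $\Re(Q_{k+1}/Q_k)=\sum_i\Re\frac z{z-z_i}\ge n/2$. Since $|Q_k(w_c\ee^{\ii x/n})|=n^k|D^kZ_c(x)|$, we get $|D^{k+1}f|\ge\frac12|D^kf|$ on $\R$. Hence $|D^kf|\asymp\sum_{l\le k}|D^lf|\asymp A_k(f,\cdot)$.

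(b) Apply Leibniz's rule to $pf$ and to $p=(pf)\cdot f^{-1}$.

(c) The first claim is Jensen's formula on the disc $|z-\ii|\le6R$. Divide $f$ by the product of $z-v$ over its zeros $v\in[-2R,2R]$, and call the quotient $f_1$. The maximum principle gives $|f_1|\le H$ on $|z|\le3R$, and $|f_1(\ii)|\ge H^{-C}$. Harnack's inequality for $\log(H/|f_1|)$ on $|z|<2R$ gives $|f_1|\ge H^{-C}$ on $|z|\le R$. Now use $|x-v|\ge1$ for the second claim, and $|y-v|\le2|x-v|$ for the third.
\end{proof}

The inequality $|Q_{k+1}|\geq\frac n2|Q_k|$ also gives $|\phi_N^{(k)}(\ee^{\ii\theta})|=(1+O(1/n))|\varphi_N^{(k)}(\theta)|$ deterministically. So Theorem \ref{thm:main} holds equally for derivatives in $z$.

Let $\br=(r_c)$ be non-negative integers with sum $|\br|$, and let $\by=(y^c)$, where $y^c$ has $r_c$ entries. Write $|\by|$ for the largest modulus of an entry, and put
\[
\rho_\br=\bigotimes_c\rho_{r_c},\qquad p_\by\bff=(p_{y^c}f_c)_c,\qquad\Pi_\by(\bff)=\prod_{c,i}|f_c(y_i^c)|^\beta.
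\]
The sum $\sum_\by$ runs over all ordered choices, without repetition, of $r_c$ zeros of each $f_c$. Zeros are listed with multiplicity, and at an edge only positive zeros are used.

\begin{lem}\label{lem:campbell}
Let $F(\by,\bff)\ge0$ have degree $\bs$ in $\bff$ and vanish for $|\by|>R$. Then
\begin{equation}\label{campbell}
\nu_N^\bs\Big(\sum_\by F(\by,\bff)\Big)=\int(1+o(1))\,\nu_{N-|\br|}^{\bs+\beta\br}\Big(\Pi_\by(\bff)F(\by,\chi_{N,\by}\,p_\by\bff)\Big)\rho_\br(\di\by).
\end{equation}
Here $\chi_{N,\by}$ is a tuple of deterministic entire functions tending to $1$ locally uniformly. This convergence and the $o(1)$ are uniform for $|\by|\le R$ and do not depend on $F$. The components of $\chi_{N,\by}p_\by\bff$ are multiples of local functions of size $N$.
\end{lem}

\begin{proof}
By iteration it suffices to remove one point, near the centre $c$. Let $\mathcal Z_N$ be the normalising constant of the ensemble on $\mathbb I^N$. Summing over the choice of a point amounts to adding a point $\vartheta$ to the ensemble of size $N-1$, with weight
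\[
\frac{N\mathcal Z_{N-1}}{\mathcal Z_N}\,|Z_{N-1}(\vartheta)|^\beta\omega(\vartheta)\,\di\vartheta.
\]
In cases (C) and (J), respectively, $\mathcal Z_N$ equals
\[
\frac{(2\pi)^N\Gamma(1+N\beta')}{\Gamma(1+\beta')^N},\qquad
4^{N(a+b+1)+\beta'N(N-1)}\prod_{j=0}^{N-1}\frac{\Gamma(a+1+j\beta')\Gamma(b+1+j\beta')\Gamma(1+(j+1)\beta')}{\Gamma(a+b+2+(N+j-1)\beta')\Gamma(1+\beta')}.
\]
Stirling's formula gives $N\mathcal Z_{N-1}/\mathcal Z_N\sim\lambda n^{1-\beta'}$ in both cases.

Put $\vartheta=\theta_c+y/n$, or $\pi-y/n$ at the edge $\pi$. Up to signs and the factors $\chi$, the new point multiplies $Z_{c'}$ by $q(\theta_c,\theta_{c'})$ for $c'\ne c$, and multiplies $Z_c$ by $\mu p_y$. Here $\mu=\kappa_c/n$ in the bulk and $\mu=n^{-2}$ at an edge. Let $Q=\prod_{c'\ne c}|q(\theta_c,\theta_{c'})|^{u_{c'}}$. From \eqref{I} and the definition of $\omega$, in the bulk and at an edge respectively,
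\[
\mu^{s_c}\prod_{c'\ne c}|q(\theta_c,\theta_{c'})|^{s_{c'}}\,\frac{\mathcal I_N(\bs+\beta\br)}{\mathcal I_N(\bs)}=\begin{cases}Q^{-1}(n/\kappa_c)^{\beta'},\\Q^{-1}n^{2a_c+1+\beta'},\end{cases}\qquad
\omega(\vartheta)\sim\begin{cases}Q\kappa_c^{\beta'},\\Q\,2^{\beta'}(y/n)^{2a_c+1}.\end{cases}
\]
The product of these two quantities with $\lambda n^{1-\beta'}\di y/n$ is $\rho_1(\di y)$.
\end{proof}

Now let $c(j)$, $x_j$ and admissible $\bh_j$ be as in Theorem \ref{thm:main}, with $|x_j|\le R-1$. For arbitrary real $t_c$ put
\begin{equation}\label{F}
F(\bff)=\prod_c|f_c(\ii)|^{t_c}\prod_{j,k}|D^kf_{c(j)}(x_j)|^{h_{j,k}},
\end{equation}
and let $\bs$ be its degree. Fix an integer $M\geq1$ such that $\beta M$ exceeds the exponent $L$ of Lemma \ref{lem:det}(b) for each $\bh_j$. Define
\[
\mathcal A(\by)=\prod_j\mathcal A_{\bh_j}(p_{y^{c(j)}},x_j),\qquad J(\bx)=\sum_{|\br|\le\ell M}\int_{|\by|\le R}\mathcal A(\by)\rho_\br(\di\by).
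\]

\begin{prop}\label{prop:upper}
We have $J(\bx)<\infty$ and $\nu_N^\bs(F)\le CJ(\bx)$, where $C$ does not depend on $N$ or $\bx$.
\end{prop}

\begin{proof}
Split each integral in $J(\bx)$ according to which entries of $\by$ lie in small disjoint neighbourhoods of the $x_j$. By Lemma \ref{lem:det}(b), the entries away from $x_j$ change $\mathcal A_{\bh_j}$ by a bounded factor. Each piece is thus at most a constant times a product of integrals from Definition \ref{def:adm}. So $J(\bx)<\infty$.

We now select zeros by the following rule. For $j=1,\dots,\ell$ in turn, consider the zeros of $f_{c(j)}$ (positive ones at an edge) that are not yet selected and lie within distance $1$ of $x_j$. Select the $M$ nearest to $x_j$, in order of distance, or all of them if there are fewer. Ties have probability zero. Let $\varrho_j$ be the distance from $x_j$ to the $M$th zero selected at step $j$, or $1$ if fewer are selected.

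Let $\mathcal Y_\br$ be the set of $\by$ that the rule returns when applied to the polynomials $p_{y^c}$ alone. The rule applied to $p_\by\bff$ returns $\by$ exactly when $\by\in\mathcal Y_\br$ and $\bff$ belongs to
\[
\Omega_\by=\{\bff:\ f_{c(j)}\text{ has no zero in }(x_j-\varrho_j,x_j+\varrho_j)\text{ for any }j\}.
\]
Lemma \ref{lem:campbell} therefore gives
\begin{equation}\label{select}
\nu_N^\bs(F)=\sum_{|\br|\le\ell M}\int_{\mathcal Y_\br}(1+o(1))\,\nu_{N-|\br|}^{\bs+\beta\br}(\Psi_{N,\by})\,\rho_\br(\di\by),\qquad
\Psi_{N,\by}(\bff)=\mathbf 1_{\Omega_\by}(\bff)\Pi_\by(\bff)F(\chi_{N,\by}p_\by\bff).
\end{equation}
By Lemma \ref{lem:det}(a) and (b),
\[
F(\chi_{N,\by}p_\by\bff)\le H^C\mathcal A(\by)\prod_j\big(1+|f_{c(j)}(x_j)|^{-1}\big)^L.
\]
Let $\bff\in\Omega_\by$ and apply Lemma \ref{lem:det}(c). If fewer than $M$ zeros were selected at step $j$, then $|f_{c(j)}(x_j)|\ge H^{-C}$. Otherwise the $M$ corresponding factors of $\Pi_\by$ have product at most $H^C|f_{c(j)}(x_j)|^{\beta M}$, which absorbs the negative power. Hence
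\begin{equation}\label{dom}
\Psi_{N,\by}\le H^C\mathcal A(\by).
\end{equation}
The claim follows because $H$ is tame.
\end{proof}

In particular, for any $\bs$, any fixed real $x$ and small $\varepsilon>0$,
\begin{equation}\label{nonzero}
\nu_N^\bs\big(|f_c(x)|^{-\varepsilon}\big)\le C.
\end{equation}
So $f_c(x)\ne0$ almost everywhere under every limit point.

\section{Convergence of the local functions}\label{sec:local}

The goal of this section is the following result.

\begin{prop}\label{prop:local}
For every $\bs\in\R^{\mathcal C}$, the measures $\nu_N^\bs$ converge weakly to a product $\nu^\bs=\bigotimes_c\nu_c^{s_c}$. For $F\geq0$ of degree $s$ we have $\nu_c^s(F)=\mathfrak M_c^s[F]$, for any permitted $r$ in \eqref{M}. Moreover, for all $\br$ and all measurable $F\geq0$ of degree $\bs$,
\begin{equation}\label{campbell2}
\nu^\bs\Big(\sum_\by F(\by,\bff)\Big)=\int\nu^{\bs+\beta\br}\big(\Pi_\by(\bff)F(\by,p_\by\bff)\big)\rho_\br(\di\by).
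\end{equation}
\end{prop}

In the next three lemmas every $s_c$ is regular. Put $W_k=\prod_c|\Phi_k^*(w_c)|^{s_c}$, and let $\Q_N$ be the probability measure proportional to $W_{n-1}\PP$. Let $\mathsf L=W_{n-1}/\prod_c|\phi_N(\zeta_c)|^{s_c}$.

\begin{lem}\label{lem:contig}
A sequence that is tight under $\PP_N^\bs$ is tight under $\Q_N$. The variables $|\Phi_{n-1}^*(w_c)/\phi_N(\zeta_c)|^{\pm1}$ are tight under both. If $Y$ is tame, then $Y/\mathsf L$ is uniformly integrable under $\Q_N$.
\end{lem}

\begin{proof}
By \eqref{KN} and \eqref{radial},
\[
\tfrac12|\phi_N(w_c)|\le|\Phi_{n-1}^*(w_c)|\le\ee\,|\Phi_{n-1}^*(\zeta_c)|.
\]
With \eqref{nonzero} and Corollary \ref{cor:tame}, this shows that the stated ratios, and hence $1/\mathsf L$, are tight under $\PP_N^\bs$. It also bounds $\mathsf L$ by a tame variable times $\prod_{s_c<0}|Z_c(0)/Z_c(\ii)|^{s_c}$. Regularity is an open condition, so Proposition \ref{prop:upper} and H\"older's inequality bound $\mathsf L$ in $L^{1+\varepsilon}(\PP_N^\bs)$ for some $\varepsilon>0$. Thus $\mathsf L$ has mean $\asymp1$, and $\di\Q_N/\di\PP_N^\bs\asymp\mathsf L$ is uniformly integrable. This proves the first two claims. Finally,
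\[
\E_{\Q_N}\big[(Y/\mathsf L)\mathbf 1_{Y/\mathsf L>T}\big]\le C\,\E_{\PP_N^\bs}\big[Y\mathbf 1_{Y/\mathsf L>T}\big],
\]
which tends to $0$ as $T\to\infty$, uniformly in $N$, by Cauchy--Schwarz.
\end{proof}

Put $\gamma_k^c=\alpha_kB_k(w_c)$. For $0<\epsilon<1$ let $N'=\lfloor\epsilon N\rfloor$, let $n'$ be the corresponding degree, and let $k_0=n'-1$. We form $\Q_{N'}\propto W_{k_0}\PP$ with the same centres. Let $\mathsf G^c$, $c\in\mathcal C$, be independent Gaussian processes whose increments on $(0,\infty)$ are, in the bulk and at an edge respectively,
\[
\di\mathsf G^c=\frac{\di\mathsf w_1+\ii\,\di\mathsf w_2}{\sqrt{\beta t}}-\frac{s_c\mathbf 1_{t\le1}}{\beta t}\di t,\qquad
\di\mathsf G^c=\frac{\di\mathsf w_1}{\sqrt{\beta't}}-\frac{u_c+\frac12+s_c\mathbf 1_{t\le1}}{\beta't}\di t.
\]
Here $\mathsf w_1,\mathsf w_2$ are independent standard Brownian motions.

\begin{lem}\label{lem:noise}
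Under $\Q_N$, the processes $\sum_{k_0\le k<tn}\gamma_k^c$, $t\geq\epsilon$, converge jointly to $\mathsf G^c(t)-\mathsf G^c(\epsilon)$. This holds conditionally on $\mathcal F_{k_0}$, uniformly in the conditioning. The sums $\sum_{k_0\le k<tn}(\gamma_k^c)^2$ tend to $0$ in the bulk and to $\log(t/\epsilon)/\beta'$ at an edge. On $\mathcal F_{k_0}$, the measures $\Q_N$ and $\Q_{N'}$ differ by $o(1)$ in total variation.
\end{lem}

\begin{proof}
Work first under $\PP(\cdot\mid\mathcal F_{k_0})$. In case (J) we have $B_k(1)=1$ and $B_k(-1)=(-1)^{k+1}$. So, by \eqref{mom}, the conditional means and covariances of the $\gamma_k^c$ are, up to $O(k^{-2})$, linear combinations of terms $Y_k/k$ with
\[
Y_k=B_k(w_c)\overline{B_k(w_{c'})}\qquad\text{or, in case (J) only,}\qquad Y_k=B_k(w_c)B_k(w_{c'}).
\]
Put $v=w_c\bar w_{c'}$ or $v=w_cw_{c'}$ accordingly. We have $Y_k\equiv1$ in the first case if $c=c'$, and in the second if $c=c'$ is an edge. In all other cases $n|1-v|\to\infty$.

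By \eqref{step}, $Y_{k+1}=v(Y_k+\Delta_k')$, where $\Delta_k'$ obeys the same bounds as $\Delta_k$. Therefore
\[
(1-v)\sum_{k_0\le k<tn}\frac{Y_k}k=\sum_{k_0\le k<tn}\frac{Y_k-Y_{k+1}}k+v\sum_{k_0\le k<tn}\frac{\Delta_k'}k.
\]
The right side is $O(1/n)$ in $L^2$, by summation by parts and orthogonality of martingale differences. So only the terms with $Y_k\equiv1$ survive. Since $\sum_{k\geq k_0}\E|\alpha_k|^3\to0$, the martingale functional central limit theorem gives the first two claims under $\PP$, without the drift terms containing $s_c$. All bounds are uniform in the conditioning.

The density $\di\Q_N/\di\Q_{N'}$ is proportional to
\[
W_{n-1}/W_{k_0}=\prod_c\prod_{k_0\le k<n-1}|1-\gamma_k^c|^{s_c}.
\]
This has bounded conditional second moment by \eqref{mom}. It converges, jointly with the sums, to a constant times $\exp(-\sum_cs_c\Re(\mathsf G^c(1)-\mathsf G^c(\epsilon)))$. The Cameron--Martin formula supplies the remaining drifts. Moreover $\E_{k_0}[W_{n-1}/W_{k_0}]$ converges uniformly to a positive constant, which gives the last claim.
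\end{proof}

\begin{lem}\label{lem:conv}
Under $\Q_N$, the pairs
\[
\mathsf f_N^c(z)=\frac{\phi_N(w_c\ee^{\ii z/n})}{\Phi_{n-1}^*(w_c)},\qquad\mathsf E_N^c=\frac{\ee^{X(\zeta_c)}}{|\Phi_{n-1}^*(w_c)|}
\]
converge jointly in law to independent pairs $(\mathsf f^c,\mathsf E^c)$, with $\mathsf f^c(\ii)\ne0$ and $\mathsf E^c>0$. The law of each pair depends only on $\beta$, $s_c$ and the type of $c$.
\end{lem}

\begin{proof}
All limits below are joint in $c$, and we mostly drop $c$ from the notation. Put
\[
U_k(z)=\frac{\Phi_k^*(w\ee^{\ii z/n})}{\Phi_k^*(w)},\qquad V_k(z)=\ee^{\ii z/n}\frac{\Phi_k(w\ee^{\ii z/n})}{\Phi_k(w)}=\ee^{\ii(k+1)z/n}\,\overline{U_k(\bar z)}.
\]
Then $\mathsf f_N^c=U_{n-1}-\eta_cV_{n-1}$, where $\eta_c=\eta B_{n-1}(w_c)$, and
\begin{equation}\label{UV}
U_{k+1}=U_k+\frac{\gamma_k}{1-\gamma_k}(U_k-V_k),\qquad V_{k+1}=\ee^{\ii z/n}\Big(V_k+\frac{\bar\gamma_k}{1-\bar\gamma_k}(V_k-U_k)\Big).
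\end{equation}
By Corollary \ref{cor:tame} and Lemma \ref{lem:contig}, the entire functions $U_{n-1},V_{n-1}$ are tight under $\Q_N$. So are $|\mathsf f_N^c(\ii)|^{\pm1}$ and $(\mathsf E_N^c)^{\pm1}$.

\emph{Step 1: the limiting equations.} The same tightness at size $N'$, together with the last claim of Lemma \ref{lem:noise}, shows that $U_{k_0}(z/\epsilon)$ and $V_{k_0}(z/\epsilon)$ are tight under $\Q_N$. In the limit $N\to\infty$ this tightness is uniform in $\epsilon$. Otherwise a diagonal choice would give sizes $N'$ and a system of centres for which it fails.

By Lemma \ref{lem:noise}, the partial sums of $\gamma_k/(1-\gamma_k)$ converge to the increments of a process $\mathsf S$. Here $\di\mathsf S=\di\mathsf G$ in the bulk and $\di\mathsf S=\di\mathsf G+\di t/(\beta't)$ at an edge. The Taylor coefficients of $U_k,V_k$ up to any order satisfy a closed linear system, by \eqref{UV}. Under $\Q_{N'}$ and on bounded time intervals, its driving sums are martingales bounded in $L^2$ plus processes of bounded expected variation. For such drivers, joint convergence of drivers and initial data implies joint convergence of the solutions of a linear equation \cite[Theorem 5.4]{KP}.

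We apply this under $\Q_{N'}$ and change measure as in Lemma \ref{lem:noise}. Taking a diagonal subsequence over $\epsilon=\frac12,\frac13,\dots$, we obtain limits $\mathsf u_l(t),\mathsf v_l(t)$, $t>0$, of the coefficients of $z^l$ at time $\lfloor tn\rfloor$. They satisfy $\mathsf u_0=\mathsf v_0=1$ and, for $l\ge1$,
\[
\di\mathsf u_l=(\mathsf u_l-\mathsf v_l)\di\mathsf S,\qquad\di(\mathsf u_l-\mathsf v_l)=2(\mathsf u_l-\mathsf v_l)\,\di\Re\mathsf S-\ii\mathsf v_{l-1}\di t.
\]
Moreover $\epsilon^{-l}(\mathsf u_l(\epsilon),\mathsf v_l(\epsilon))$ is tight as $\epsilon\to0$.

\emph{Step 2: the noise determines the solution.} Let $\mathcal E(\epsilon,t)$ be the stochastic exponential of $2\Re\mathsf S$ over $[\epsilon,t]$. For $t\le1$ its logarithm is Gaussian, with variance $O(\log(t/\epsilon))$ and mean $\varkappa\log(t/\epsilon)$, where
\[
\varkappa=-\tfrac2\beta(1+s_c)\quad\text{in the bulk},\qquad\varkappa=1-\tfrac4\beta(1+a_c+s_c)\quad\text{at an edge}.
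\]
Regularity gives $\varkappa<1$, so $\epsilon\,\mathcal E(\epsilon,t)\to0$ in probability. Variation of constants now gives, with limits in probability,
\[
\mathsf u_l(t)-\mathsf v_l(t)=-\ii\lim_{\epsilon\to0}\int_\epsilon^t\mathcal E(t',t)\mathsf v_{l-1}(t')\,\di t',\qquad\mathsf u_l(t)=\lim_{\epsilon\to0}\int_\epsilon^t(\mathsf u_l-\mathsf v_l)\,\di\mathsf S.
\]
By induction on $l$, these are functionals of the increments of $\mathsf G^c$ alone, and they do not depend on the subsequence. By tightness, $U_{n-1}$ and $V_{n-1}$ converge as entire functions.

\emph{Step 3: the last coefficient.} At an edge, $\eta_c=-1$. In the bulk we use $B_{k+1}(w)=wB_k(w)(1-\bar\gamma_k)/(1-\gamma_k)$. It shows that $\eta_c$ is the product of $\eta$, an $\mathcal F_{k_0}$-measurable phase, and
\[
\exp\Big(2\ii\Im\sum_{k_0\le k<n-1}\gamma_k^c+o(1)\Big).
\]
Fix $\epsilon'\in(\epsilon,1)$. In the limit, the times in $[\epsilon,\epsilon']$ contribute Gaussian angles of variance $\frac4\beta\log(\epsilon'/\epsilon)$. These are independent of each other, of $\eta$, of the past and of the later increments. Let $\epsilon\to0$ and then $\epsilon'\to0$. It follows that the bulk $\eta_c$ become independent and uniform, and independent of all the $\mathsf G^{c'}$. This proves the claim for $\mathsf f_N^c$.

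\emph{Step 4: the ratio $\mathsf E_N^c$.} For fixed $T>1$,
\[
\frac{|\Phi_{\lfloor Tn\rfloor}^*(\zeta_c)|}{|\Phi_{n-1}^*(w_c)|}=|U_{\lfloor Tn\rfloor}(\ii)|\prod_{n-1\le k<\lfloor Tn\rfloor}|1-\gamma_k^c|.
\]
Apply the convergence theorem for linear equations to \eqref{UV} at $z=\ii$, starting at time $n-1$. The right side converges, jointly with everything above, to a functional of $\mathsf G^c$. Given $\mathcal F_{n-1}$, the measures $\Q_N$ and $\PP$ agree. So by \eqref{L2} its logarithm differs from $\log\mathsf E_N^c$ by $O(T^{-1/4})$ in $L^2$, uniformly in $N$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Suppose first that every $s_c$ is regular. Let $F$ have degree $\bs$ and be bounded and continuous on $\mathcal H^{\mathcal C}$. Then
\[
\mathcal G(\boldsymbol\zeta,\bs)=\E W_{n-1}\cdot\E_{\Q_N}\prod_c(\mathsf E_N^c)^{s_c},\qquad
\mathcal I_N(\bs)\nu_N^\bs(F)=\E W_{n-1}\cdot\E_{\Q_N}F\big((\ee^{-\ii z/2}\mathsf f_N^c)_c\big).
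\]
Both integrands are uniformly integrable by Lemma \ref{lem:contig}. Divide the two identities, so that $\E W_{n-1}$ cancels, and use \eqref{GI} and Lemma \ref{lem:conv}. This shows that $\nu_N^\bs\to\bigotimes_c\nu_c^{s_c}$, where $\nu_c^s$ depends only on $\beta$, $s$ and the type of $c$, and $\nu_c^0$ has mass one.

We may therefore compute $\nu_c^s$ in any convenient model. For the bulk take (C) with the single centre $0$. For an edge take (J) with centres $0,\pi$, with $a=a_c$ and $u_\pi=s_\pi=0$. In these models $\E|\phi_N(1)|^s/\mathcal I_N$ is the expression whose limit defines $\mathfrak c(s)$. Test against $F(f)=|f(0)|^sF_1(f/f(0))$, with $F_1$ bounded and continuous. This is continuous almost everywhere by \eqref{nonzero}, and uniformly integrable by Proposition \ref{prop:upper}. We get $\nu_c^s(F)=\mathfrak c(s)\E F(\xi^s)$, which determines $\nu_c^s$.

Now let $\bs$ be arbitrary, let $\nu$ be a limit point of $\nu_N^\bs$, and choose $\br$ so that $\bs+\beta\br$ is regular. Pass to the limit in \eqref{campbell}, for $F$ bounded, continuous and compactly supported in $\by$. The sum on the left is continuous almost everywhere, by Hurwitz's theorem and \eqref{nonzero}. Both integrands are at most $H^C$, by Lemma \ref{lem:det}(c). We obtain \eqref{campbell2} with $\nu$ on the left. Being an equality of locally finite measures, it extends to all measurable $F\ge0$.

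Apply it to $F(\bff)$ times the indicator that each $y^c$ lists the $r_c$ zeros of $f_c$ nearest to $0$. These zeros exist by Corollary \ref{cor:tame}. A tie with another zero is a null event, because on the right it requires $\max_i|y_i^c|=d(f_c)$. The left side is thus $\nu(F)\prod_cr_c!$. The right side then identifies $\nu$ as the product of the measures \eqref{M}. This proves convergence, and shows that \eqref{M} does not depend on $r$. Passing to the limit in \eqref{campbell} once more gives \eqref{campbell2} for every $\br$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:range}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) For fixed $N$, Lemma \ref{lem:det}(a) shows that the integrand of $\mathfrak J_N$ is comparable to $\prod_j\mathcal A_{\bh_j}(Z_N,\tau_j)$. Under admissibility, the splitting used to prove $J(\bx)<\infty$ gives $\mathfrak J_N<\infty$.

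Suppose that the integral in Definition \ref{def:adm} diverges for $\bh_j$ and some $r$. A dilation of $y$ changes each $A_k$ by a bounded factor, so it diverges on every neighbourhood of $y=0$. For $N\ge r$, restrict $r$ of the $\vartheta_i$ to a small neighbourhood of $\tau_j$. Restrict the others to disjoint compact arcs away from all the points $\tau_{j'}$. By Lemma \ref{lem:det}(b), this region contributes $+\infty$.

(ii) Let $F$ be \eqref{F} with all $t_c=0$ and $\bx=\bx(N)$. Then $\mathfrak J_N=n^{\sum kh_{j,k}}\mathcal I_N(\bs)\nu_N^\bs(F)$, and $\nu^\bs(F)=\prod_c\mathfrak M_c^{s_c}[F_c]$. It suffices to prove that
\begin{equation}\label{goal}
\nu_N^\bs(F)-\nu^\bs(F)=o(J(\bx)),\qquad\nu^\bs(F)\asymp J(\bx).
\end{equation}

By \eqref{campbell2} with $|\br|\le2$, multiple zeros and ties are $\nu^\bs$-null. So \eqref{select} holds for the limit measures, with no error term and with $\Psi_\by(\bff)=\mathbf 1_{\Omega_\by}(\bff)\Pi_\by(\bff)F(p_\by\bff)$. If $\bff$ lies in the support of $\nu^{\bs+\beta\br}$, the components of $p_\by\bff$ are limits of multiples of local functions. Hence Lemma \ref{lem:det}(a) applies to them, and $\Psi_\by$ satisfies \eqref{dom}. This gives $\nu^\bs(F)\le CJ(\bx)$.

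Discard the null set of $\by$ for which some $p_{y^{c(j)}}(x_j)$ vanishes. The first part of \eqref{goal} will follow from
\begin{equation}\label{unif}
\sup_{\by\in\mathcal Y_\br}\frac{\big|\nu_{N-|\br|}^{\bs+\beta\br}(\Psi_{N,\by})-\nu^{\bs+\beta\br}(\Psi_\by)\big|}{\mathcal A(\by)}\longrightarrow0.
\end{equation}
Take any sequence $\by=\by(N)$, and write $p_j=p_{y^{c(j)}}$. Pass to a subsequence along which $\bx$, $\by$, the radii $\varrho_j$, and the ratios $p_j^{(l)}(x_j)/A_k(p_j,x_j)$, $l\le k$, all converge. Call the limits of the ratios $v_{j,k,l}$, and mark the other limits with a star. If $f_N\to f$, then Leibniz's rule gives
\[
\frac{D^k(p_jf_N)(x_j)}{A_k(p_j,x_j)}\longrightarrow\sum_{l\le k}\binom klv_{j,k,l}D^{k-l}f(x_j^*).
\]
By \eqref{nonzero}, for $\nu^{\bs+\beta\br}$-almost every $\bff$, the function $f=f_{c(j)}$ vanishes at none of $x_j^*$ and $x_j^*\pm\varrho_j^*$. For such $\bff$ the displayed limit is non-zero: take $f_N=f$, and use Lemma \ref{lem:det}(a) and (b).

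It follows that $\Psi_{N,\by}(\bff_N)/\mathcal A(\by)$ and $\Psi_\by(\bff)/\mathcal A(\by)$ have the same limit, for almost every $\bff$ and whenever $\bff_N\to\bff$. Both are bounded by $H^C$. By Proposition \ref{prop:local}, the extended continuous mapping theorem and tameness, their integrals have the same limit. This proves \eqref{unif}.

It remains to bound $\nu^\bs(F)$ from below. Let $\mathcal N(\bff)$ be the total number of zeros of the $f_c$ in $[-R,R]$. The sum $\sum_\by$ has at most $(1+\mathcal N)^{|\br|}$ terms with $|\by|\le R$. Apply \eqref{campbell2} to $(1+\mathcal N)^{-|\br|}F\,\mathbf 1_{|\by|\le R}$, and use Lemma \ref{lem:det}(a) and (b). This gives
\[
\nu^\bs(F)\ge\frac1C\int_{|\by|\le R}\mathcal A(\by)\;\nu^{\bs+\beta\br}\bigg(\frac{\Pi_\by(\bff)}{(1+2|\br|+\mathcal N(\bff))^{|\br|}\prod_jK(f_{c(j)},x_j)}\bigg)\rho_\br(\di\by).
\]
The inner integral is positive for every $(\bx,\by)$ by \eqref{nonzero}, even if some coordinates coincide. It is lower semicontinuous by Fatou's lemma. It is therefore bounded below by a positive constant on compact sets. Summing over $|\br|\le\ell M$ gives $\nu^\bs(F)\ge J(\bx)/C$.
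\end{proof}

The proof of the first part of \eqref{goal} also applies to complex $h_{j,k}$ with admissible real parts, provided that each $s_c$ is real. In that case \eqref{main} holds with an additive error which is $o(1)$ times the moment with exponents $\Re h_{j,k}$.

\begin{proof}[Proof of Theorem \ref{thm:range}]
\emph{Edges.} Take $M$ points and order $v_i=y_i^2$ increasingly. No cancellation occurs in the coefficients of $p_y$, so $A_k(p_y,0)\asymp\prod_{i>\lfloor k/2\rfloor}v_i$. Also $\prod_{i<j}|v_i-v_j|\le\prod_iv_i^{i-1}$, and the two sides are comparable when all $v_i\le v_{i+1}/2$. Take the ratios $v_r/v_{r+1}$, with $v_{M+1}=1$, as new variables. With respect to logarithmic measure, the exponent of the $r$th ratio is the left side of \eqref{edgerange}. So the integral is finite exactly when \eqref{edgerange} holds for all $r\le M$.

\emph{The bulk: size of $A_k$.} Take $M$ points, labelled so that $d_i=|y_i|$ increases. Let $c_k$ be the coefficient of $z^k$ in $p_y$, and put $\hat c_k=\prod_{i>k}d_i$ and $\varepsilon_k=|c_k|/\hat c_k$. Then $\varepsilon_k\le C$ and $\varepsilon_0=\varepsilon_M=1$. We claim that, for some $\delta=\delta(M)\in(0,\frac12)$,
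\begin{equation}\label{two}
\max(\varepsilon_{k-1},\varepsilon_k)\ge\delta\qquad(1\le k\le M).
\end{equation}
After rescaling $z$ by $d_k$, these two numbers are the moduli of the coefficients of $z^{k-1}$ and $z^k$ in a polynomial
\[
\prod_{i\le k}(z-v_i)\prod_{i>k}(1-v_iz),\qquad v\in[-1,1]^M,\ |v_k|=1.
\]
If both vanished, Rolle's theorem would force this real-rooted polynomial to vanish to order at least $k+1$ at $0$. Its order there is at most $k-1$. Compactness now gives \eqref{two}.

It follows that $A_k(p_y,0)\asymp|c_k|+\hat c_{k-1}=\hat c_k(\varepsilon_k+d_k)$ for $1\le k\le M$. It also follows that $S=\{1\le k<M:\varepsilon_k<\delta\}$ is sparse, and that $A_k(p_y,0)\asymp\hat c_k$ for $k\notin S$. For $k\in S$ we have $d_k\asymp d_{k+1}$, since $|\varepsilon_k-1|\le Cd_k/d_{k+1}$.

\emph{Sufficiency.} Let $\Delta=\prod_{i<j}|y_i-y_j|$. Passing from roots to coefficients turns $\Delta^\beta\di y$ into $\Delta^{\beta-1}\di c_0\cdots\di c_{M-1}$. Fix $S$, fix dyadic sizes $D_i$ for the $d_i$, and fix dyadic sizes $E_k$ for $\varepsilon_k+d_k$, $k\in S$. Note that $D_k\le E_k\le C$. On this region $\Delta\le C\prod_iD_i^{i-1}$, and the coefficients lie in a box of volume at most $C\prod_iD_i^i\prod_{k\in S}E_k$. Since $\beta\ge1$, the region contributes at most
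\[
C\prod_iD_i^{1+\beta(i-1)+\sum_{k<i}h_k}\prod_{k\in S}E_k^{1+h_k}.
\]
The sum of $E_k^{1+h_k}$ over $E_k$ is at most $C(1+|\log D_k|)D_k^{\min(0,1+h_k)}$. Now use the ratios $D_r/D_{r+1}$, with $D_{M+1}=1$, as variables. For $r\in S$ the ratio takes boundedly many values. For $r\notin S$ its exponent is $\Lambda(r,S')>0$, where $S'=\{k\in S:k<r,\ h_k<-1\}$. So the sum converges.

\emph{Necessity.} Fix $r$ and a sparse $S\subseteq\{1,\dots,r-1\}$. Consider the polynomial $\sum\pm t^{k^2}z^k$, summed over $k\in\{0,\dots,r\}\setminus S$, with signs alternating along the terms present. For small $t>0$, the term $z^k$ dominates on $|z|=t^{-2k}$. Each pair of successive terms thus gives a positive root, and also a negative root if their degrees differ by two. After normalising, we have a monic polynomial $\sum_kb_k^0z^k$ with $r$ simple real roots, whose coefficients vanish exactly on $S$.

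For small $d>0$, take $c_k=d^{r-k}b_k$ for $k<r$. Here $|b_k|\le d$ for $k\in S$, and $b_k$ lies in a small fixed neighbourhood of $b_k^0$ otherwise. On this box all roots are real, $\Delta\asymp d^{r(r-1)/2}$, and $A_k\asymp d^{(r-k)_++\mathbf 1_S(k)}$. The box has volume $\asymp d^{r(r+1)/2+|S|}$, so it contributes $\asymp d^{\Lambda(r,S)}$. The boxes are disjoint along a suitable geometric sequence of values of $d$. Hence the integral diverges if $\Lambda(r,S)\le0$, for any $\beta>0$.
\end{proof}

\end{document}
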